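\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\bf Independence and asymptotic independence\\ on Poisson chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two multiple integrals of a Gaussian field are independent exactly when the first contraction of their kernels vanishes, and exactly when their squares are uncorrelated. We prove that the Poisson space admits no criterion of either kind. For all orders $p,q\geq2$ there exist independent multiple Poisson integrals whose kernels have overlapping supports. For $p\geq6$ and $q\geq1$ such pairs exist with any prescribed number of finite moments, and no finite number of mixed moments detects independence. We then show that the Gaussian criteria, exact and asymptotic, become true once an arbitrarily small positive proportion of the points is resampled. This gives a quantitative condition for asymptotic independence on Poisson chaos, with no assumption on the limit laws.
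\end{abstract}

\section{Introduction}

\subsection{Overview}

Independence between multiple Wiener--It\^o integrals of a Gaussian field is completely understood. The following theorem of Nourdin, Nualart and Peccati \cite[Theorem 1.3]{NNP} strengthens a result of Nourdin and Rosi\'nski \cite{NR}.

\begin{thm}[See \cite{NNP}]\label{t:gauss}
For $j=1,\dots,d$, let $F_{j,n}=I_{q_j}(f_{j,n})$ be Gaussian multiple integrals with fixed orders and unit variances. As $n\to\infty$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\Cov(F_{i,n}^2,F_{j,n}^2)\to0$ for all $i\neq j$;
\item[\rm(2)] all contractions of positive order between $f_{i,n}$ and $f_{j,n}$ tend to zero, for all $i\neq j$;
\item[\rm(3)] $F_{1,n},\dots,F_{d,n}$ are asymptotically independent.
\end{enumerate}
\end{thm}

For constant sequences one recovers the criteria of \"Ust\"unel and Zakai \cite{UZ} (see also \cite{Ka}) and of Rosi\'nski and Samorodnitsky \cite{RS}. A recent quantitative version is \cite{Q}.

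Much of the theory around Theorem \ref{t:gauss} has been carried over to multiple integrals of a Poisson measure. There are central limit theorems in terms of contractions \cite{PSTU}, fourth moment theorems \cite{DP1,DVZ,Zh}, and mixed Gaussian--Poisson approximations \cite{BP}. All of these concern specific limit laws. On the Poisson space, the contractions of two kernels vanish exactly when the two integrals depend on disjoint regions. So the basic question about independence takes the following form.

\medskip
\noindent{\bf Question A.} {\em Must two independent multiple Poisson integrals depend on disjoint regions? Can their independence be read from finitely many moments? What replaces Theorem \ref{t:gauss}?}
\medskip

Contraction criteria covering the Poisson case were put forward by Privault \cite{Pr}, and disjointness of supports is studied for stable integrals in \cite{RS}. The difficulty is that the product formula only shows that independence forces certain \emph{symmetrized} contractions to vanish. This is strictly weaker than disjointness.

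To see this, take disjoint regions $A,B$ of the same mass $L$, containing $N_A$ and $N_B$ points, and mark each point with a random sign. Let $F$ be the sum of the signs in $A$ multiplied by the sum of the signs in $B$, and let $D=N_A-N_B$. These are integrals of orders two and one. We have $E[F^2\mid N_A,N_B]=N_AN_B$, and
\begin{equation}\label{e:balance}
E[N_AN_B\,\psi(D)]=L^2E\big[\psi\big((N_A+1)-(N_B+1)\big)\big]=L^2E[\psi(D)].
\end{equation}
So $F^2$ is uncorrelated with every function of $D$, and the symmetrized contractions vanish by \eqref{e:cov} below. Yet $F$ and $D$ are dependent, because $P(F=0\mid D=n)\to1$ as $n\to\infty$. We claim no novelty for this example. As far as we know, the failure of the criterion by squares goes back to \cite{RS}.

The example shows that squares are not enough, but it says nothing about what full independence implies. We answer the first two parts of Question A in the negative, and then give a replacement for Theorem \ref{t:gauss}.

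The counterexamples are infinite sums of independent pairs, each built on an identity like \eqref{e:balance}. Every pair cancels part of the dependence left by its predecessors and creates a smaller amount of its own. The idea of decomposing an error into elementary terms and correcting each one approximately is borrowed from Nash's iteration \cite{Na}.

\subsection{Some basic definitions and notation}

Our general reference is \cite{LP}. Let $\eta$ be a Poisson measure on a standard Borel space $Z$, with $\sigma$-finite non-atomic intensity $\mu$. We write $N_A=\eta(A)$. For symmetric $f\in L^2(\mu^p)$, we denote by $I_p(f)$ the multiple integral of $f$ with respect to $\eta-\mu$, and call it an \emph{integral of order} $p$. Its \emph{support} is
\[
S(f)=\{x\in Z:\|f(x,\cdot)\|_{L^2(\mu^{p-1})}>0\}.
\]
Two integrals $I_p(f)$ and $I_q(g)$ \emph{overlap} if $\mu(S(f)\cap S(g))>0$. Integrals that do not overlap are independent.

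For $0\leq l\leq r\leq p\wedge q$, the \emph{contraction} of $f$ and $g$ is the function
\[
(f\star_r^lg)(x,y,z)=\int_{Z^l}f(w,x,y)\,g(w,x,z)\,\mu^l(dw),\qquad (x,y,z)\in Z^{r-l}\times Z^{p-r}\times Z^{q-r}.
\]
It is defined almost everywhere. Note that $f\star_1^0g=0$ if and only if the integrals do not overlap. We set
\[
K(f,g)=\sum_{r=1}^{p\wedge q}\sum_{l=0}^r\|f\star_r^lg\|_{L^2}^2\in[0,\infty].
\]

For $\theta\in[0,1]$, let $\eta^\theta$ be obtained from $\eta$ by keeping each point with probability $\theta$ and adding an independent Poisson measure of intensity $(1-\theta)\mu$. If $G$ is a functional of $\eta$, then $G^\theta$ denotes the same functional of $\eta^\theta$. Thus $G^1=G$.

\subsection{Main results}\label{ss:main}

Our principal result is that the \"Ust\"unel--Zakai theorem fails on the Poisson space, already for double integrals. In the next two statements one may take for $\eta$ the standard Poisson process on $\R_+$.

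\begin{thm}\label{t:main}
For all $p,q\geq2$, there exist multiple Poisson integrals of orders $p$ and $q$ that overlap and are independent.
\end{thm}

Together with the example above, this shows that neither the vanishing of $f\star_1^0g$ nor that of its symmetrization is equivalent to independence. Moment assumptions of finite order do not help, even when one of the two integrals is linear.

\begin{thm}\label{t:moments}
Let $p\geq6$, $q\geq1$ and $k\geq2$ be integers.
\begin{enumerate}
\item[\rm(i)] There exist integrals $F,G\in L^k(\Omega)$ of orders $p$ and $q$ that overlap and are independent.
\item[\rm(ii)] There exist dependent integrals $F,G\in L^k(\Omega)$ of orders $p$ and $q$ such that $E[F^iG^j]=E[F^i]E[G^j]$ whenever $i+j\leq k$.
\end{enumerate}
\end{thm}

When $q=1$, the kernel of $G$ in (i) has to be unbounded.

\begin{prop}\label{p:bounded}
If $g$ is bounded and $I_p(f)$ is independent of $I_1(g)$, then these two integrals do not overlap.
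\end{prop}

We turn to the last part of Question A. Write $\|\psi\|_{(2)}=\|\psi\|_\infty+\|\psi'\|_\infty+\|\psi''\|_\infty$.

\begin{thm}\label{t:estimates}
{\rm(i)} Let $F_j=I_{q_j}(f_j)$, $j=1,\dots,d$, have unit variances. There is a constant $C$, depending only on the orders, such that for all $\psi_1,\dots,\psi_d\in C_b^2(\R)$,
\begin{equation}\label{e:main}
\Big|E\Big[\prod_{j=1}^d\psi_j(F_j)\Big]-\prod_{j=1}^dE[\psi_j(F_j)]\Big|\leq C\prod_{j=1}^d\|\psi_j\|_{(2)}\sum_{i<j}K(f_i,f_j)^{1/2}.
\end{equation}
{\rm(ii)} Let $F=I_p(f)$, $G=I_q(g)$ and $0<\theta<1$. There are constants $c,C>0$, depending only on $p,q,\theta$, such that
\begin{equation}\label{e:twosided}
c\,K(f,g)\leq\Cov\big(F^2,(G^\theta)^2\big)\leq C\,K(f,g).
\end{equation}
In particular, $F$ and $G^\theta$ are independent if and only if $F$ and $G$ do not overlap.

\noindent{\rm(iii)} Estimate \eqref{e:twosided} also holds for $\theta=1$ if $f$ and $g$ are non-negative, or if they are odd in each variable under a common $\mu$-preserving involution of $Z$.
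\end{thm}

The second case of (iii) covers multiple integrals of square-integrable symmetric pure jump L\'evy processes. For sequences, we obtain the Poisson counterpart of Theorem \ref{t:gauss}. \emph{Asymptotic independence} means that the left-hand side of \eqref{e:main} tends to zero for all $\psi_j\in C_b^2(\R)$.

\begin{thm}\label{t:seq}
Let $F_{j,n}=I_{q_j}(f_{j,n})$, $j=1,\dots,d$, have fixed orders and unit variances, and fix $0<\theta<1$. Consider the following conditions, each required for all $i\neq j$:
\begin{enumerate}
\item[\rm(1)] $\Cov\big(F_{i,n}^2,(F_{j,n}^\theta)^2\big)\to0$;
\item[\rm(2)] $K(f_{i,n},f_{j,n})\to0$;
\item[\rm(3)] $F_{i,n}$ and $F_{j,n}^\theta$ are asymptotically independent.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$, and all three are equivalent if the variables $F_{j,n}^4$ are uniformly integrable. Under {\rm(2)}, the variables $F_{1,n},\dots,F_{d,n}$ are themselves asymptotically independent. Hence, if each converges in law, they converge jointly to independent limits. In the two cases of Theorem \ref{t:estimates}{\rm(iii)} one may also take $\theta=1$.
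\end{thm}

For general kernels the restriction $\theta<1$ is sharp. At $\theta=1$, the implication $(3)\Rightarrow(2)$ fails by Theorem \ref{t:moments}(i), and $(1)\Rightarrow(3)$ fails by \eqref{e:balance}.

We do not know whether independence forces disjointness when $q=1$, $2\leq p\leq5$ and $g$ is unbounded. Nor do we know it when $p,q\geq2$ and both kernels are bounded with supports of finite measure.

\medskip
Section \ref{s:prelim} collects the tools we need, and Section \ref{s:proofs} contains the proofs.

\section{Further notation and results from Poisson calculus}\label{s:prelim}

Let $F=I_p(f)$ and $G=I_q(g)$. For $0\leq m\leq2(p\wedge q)$, put
\begin{equation}\label{e:hm}
h_m=\sum_{\substack{0\leq l\leq r\leq p\wedge q\\ r+l=m}}r!\binom pr\binom qr\binom rl\sym(f\star_r^lg),
\end{equation}
where $\sym$ denotes symmetrization. The \emph{product formula}, in the form proved in \cite{DP2}, states that $FG\in L^2(\Omega)$ if and only if every $h_m$ is square-integrable. In that case $FG=\sum_mI_{p+q-m}(h_m)$. We also have (see \cite{NR})
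\begin{equation}\label{e:top}
(p+q)!\,\|\sym(f\otimes g)\|^2=p!\,q!\sum_{r=0}^{p\wedge q}\binom pr\binom qr\|f\star_r^rg\|^2.
\end{equation}
Consequently, as an identity in $[0,\infty]$,
\begin{equation}\label{e:cov}
\Cov(F^2,G^2)=\sum_{m\geq1}(p+q-m)!\,\|h_m\|^2+p!\,q!\sum_{r\geq1}\binom pr\binom qr\|f\star_r^rg\|^2.
\end{equation}

The add-one cost is $\mathsf D_xH=H(\eta+\delta_x)-H(\eta)$, and $\mathsf D_xI_p(f)=pI_{p-1}(f(x,\cdot))$. If $H$, $H'$ and their add-one costs are square-integrable, then \cite[Chapter 20]{LP}
\begin{equation}\label{e:covid}
\Cov(H,H')=\int_0^1E\int_Z\mathsf D_xH\,(\mathsf D_xH')^\theta\,\mu(dx)\,d\theta.
\end{equation}

We build integrals in two ways. First, a product of integrals supported in disjoint regions is an integral, and the orders add. Second, let $\mu(U)<\infty$ and let $(T_x)_{x\in U}$ be a measurable family of integrals of order $r$, supported outside $U$, with $\int_UE[T_x^2]\,\mu(dx)<\infty$ and $\int_UT_x\,\mu(dx)=0$. Then $\sum_{x\in\eta\cap U}T_x$ is an integral of order $r+1$.

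We adjoin new regions to $Z$ freely. A region can be made non-atomic by taking its product with $[0,1]$. A countable union of such regions with infinite total mass is isomorphic to $\R_+$ with Lebesgue measure.

\medskip
For $k\geq2$, let $\cA^k$ be the unital Banach algebra of Fourier transforms $a=\hat\sigma$ of real even measures on $\R$ with
\[
\|a\|=\int(1+|y|)^k\,|\sigma|(dy)<\infty.
\]
Let $\cB^k$ be the closed ideal of those $a$ that vanish outside $[-1,1]$. We use the following facts.

\smallskip\noindent
(A1) $\|a(w\,\cdot)\|\leq(1\vee|w|)^k\|a\|$, and the norm of a mixture is at most the mixture of the norms. Multiplication by $s^2$ is bounded on $\cB^k$, as one sees by inserting a smooth cutoff.

\smallskip\noindent
(A2) If $|\sigma|(\R)\leq M$, then $\|\hat\sigma^n\|\leq n^kM^{n-1}\|\hat\sigma\|$. Indeed, $(1+|\sum_1^ny_i|)^k\leq n^{k-1}\sum_1^n(1+|y_i|)^k$. So $\|\Theta(\hat\sigma)-\Theta(0)\|\leq C_{\Theta,M}\|\hat\sigma\|$ for every real entire function $\Theta$.

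\smallskip\noindent
(A3) Each $b=\hat\sigma\in\cB^k$ equals $\hat\nu_+-\hat\nu_-$, with $\nu_\pm\geq0$, $\hat\nu_\pm\in\cB^k$ and $\|\hat\nu_\pm\|\leq C\|b\|$. To see this, take an even Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$, so that $\sigma=\sigma*\chi$. Convolve $(1+|y|)^{-k-2}$ with an even Schwartz probability density whose transform is supported in $[-1,1]$. A large multiple $\chi_1$ of the result dominates $|\chi|$. Then take $\nu_-=|\sigma|*\chi_1$ and $\nu_+=\sigma+\nu_-$.

\section{Proofs of the results stated in Section \ref{ss:main}}\label{s:proofs}

\subsection{Two tools for Theorems \ref{t:main} and \ref{t:moments}}

Fix $p$, $q$ and $k\geq2$. A \emph{block} is a pair $(F,G)$ of integrals of orders $p$ and $q$, with non-vanishing characteristic functions, together with a function $\Lambda$ such that
\[
E\big[e^{isF+itG}\big]=e^{\Lambda(s,t)}\,E\big[e^{isF}\big]\,E\big[e^{itG}\big],\qquad s,t\in\R.
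\]
We call $\Lambda$ the \emph{defect} of the block. When blocks supported in disjoint regions are added, their defects add.

An \emph{error system} is a family $\cE$ of bounded functions $e:\R^2\to\mathbb C$ with \emph{costs} $c(e)\geq0$, not all zero. For a function $R$, let $[R]$ be the infimum of $\sum_jc(e_j)$ over all countable decompositions $R=\sum_je_j$. This quantity is countably subadditive. We require that, for some constants $\gamma,C>0$:
\begin{itemize}
\item $ue\in\cE$ and $c(ue)=|u|^\gamma c(e)$ for $u\in\R$;
\item $\|e\|_\infty\leq2c(e)$ whenever $c(e)\leq1$;
\item $[ee']\leq Cc(e)c(e')$.
\end{itemize}
It follows that $[RR']\leq C[R][R']$. Hence
\begin{equation}\label{e:log}
[\log(1+R)-R]\leq C'[R]^2\quad\text{when $[R]$ is small.}
\end{equation}

\begin{prop}\label{p:iterate}
Suppose there are $c_0\in(0,1]$ and $C$ such that, for every $e\in\cE$ with $0<c(e)\leq c_0$, some overlapping block satisfies
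\begin{equation}\label{e:step}
[\Lambda+e]\leq\tfrac14c(e),\qquad E\big[F^2+|F|^k+G^2+|G|^k\big]\leq Cc(e).
\end{equation}
Then every function $\Lambda_*$ with $[\Lambda_*]\leq c_0/2$ is the defect of an overlapping block in $L^k(\Omega)$. In particular, this holds for $\Lambda_*=0$.
\end{prop}

\begin{proof}
Applying the hypothesis to an error of cost $c_0/4$ gives an overlapping block with $[\Lambda_0]\leq5c_0/16$. Decompose $\Lambda_0-\Lambda_*$ into errors of total cost at most $c_0$. These form generation $0$.

To each non-zero error $e$ of generation $n$, attach a block satisfying \eqref{e:step} on a new region. Decompose its $\Lambda+e$ into errors of total cost at most $c(e)/2$. The errors so obtained form generation $n+1$.

Generation $n$ has total cost at most $2^{-n}c_0$. By construction, the sum of its errors equals $\Lambda_0-\Lambda_*$ plus the defects of all blocks attached to earlier generations. So the defects of all the blocks sum to $\Lambda_*$, absolutely and uniformly.

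The blocks are independent and centered, and the moments in \eqref{e:step} are summable. By Rosenthal's inequality their sum converges in $L^k(\Omega)$ to a pair of integrals of orders $p$ and $q$. This pair overlaps because the first block does. Its marginal characteristic functions do not vanish, since the variances are summable. Its defect is $\Lambda_*$.
\end{proof}

The second tool turns an integral $W$ into one of the next order whose conditional law depends on $W$ only weakly, and in a way we can prescribe. A \emph{mask} is an integral $V$ with values in $\mathbb Z\setminus\{0\}$ and all moments finite.

\begin{lem}\label{l:mask}
Let $k\geq2$ and $r\geq1$ be integers, and let $0<\alpha<1$. There are masks $V_1,\dots,V_n$ of order $r$, signs $\varsigma_1,\dots,\varsigma_n$ and a constant $C$ such that every $b\in\cB^k$ of norm one can be written as
\[
b=\sum_{i=1}^n\varsigma_im_i+b',\qquad m_i(s)=E[\hat\nu_i(sV_i)],\qquad\|b'\|\leq\alpha,
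\]
where $\nu_i\geq0$, $\hat\nu_i\in\cB^k$ and $\|\hat\nu_i\|\leq C$. All the terms belong to $\cB^k$.
\end{lem}

\begin{proof}
For positive integers $x$ and $R$, let $N$ be Poisson with mean $u=x/(x+R)$. Then $V=x-(x+R)N$ is a mask of order one. We claim that the laws of these variables $|V|$ span a dense subspace of $\ell^1(\{1,2,\dots\},y^k)$. Let $\varphi(y)=O(y^k)$ annihilate all of them, so that
\[
\varphi(x)+u\varphi(R)+\sum_{n\geq2}\frac{u^n}{n!}\,\varphi\big(n(x+R)-x\big)=0.
\]
Fix $x$ and let $R\to\infty$. If $\varphi(y)=O(y^j)$, the series is $O(R^{j-2})$, and hence $\varphi(R)=O(R+R^{j-1})$. Iterating, we get $\varphi(y)=O(y)$. The series then tends to zero, so $\varphi(R)/R\to-\varphi(x)/x$ for every $x$. Thus $\varphi(x)/x$ is a constant equal to its own negative, and $\varphi=0$.

This weighted $\ell^1$ space is a Banach algebra under multiplicative convolution, with unit $\delta_1$. Taking $r$th powers of an approximation of $\delta_1$, we find masks $V_i$ of order $r$ and real numbers $c_i$ such that $\sum c_i\,\mathrm{law}(|V_i|)$ is within $\alpha$ of $\delta_1$. By (A1), $\|b-\sum c_iE[b(V_i\,\cdot)]\|\leq\alpha$. It remains to split each $c_ib$ by (A3). Since $|V_i|\geq1$, all the functions vanish outside $[-1,1]$.
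\end{proof}

We discard any index with $\nu_i=0$. Let $(V,\nu,m)$ be one of the remaining triples, let $W$ be an integral of order $r$ supported away from $V$, and let $\lambda,\eps\in(0,1]$. Adjoin a region $U$ with coordinates $(y,\iota)\in\R\times\{\pm1\}$ and intensity $\lambda\nu\otimes\frac12(\delta_1+\delta_{-1})$. Set
\[
\mathcal M(W)=\sum_{(y,\iota)\in\eta\cap U}(yV+\eps\iota W).
\]
This is an integral of order $r+1$ whose support contains that of $W$. By the Mecke formula, $E|\mathcal M(W)|^j\leq C\lambda(1+E|W|^j)$ for $j=2$ and $j=k$. Conditionally on the points outside $U$ and outside the support of $V$, its characteristic function is $e^{-\lambda\nu(\R)}\Phi_W$, where
\[
\Phi_w(s)=E\exp\big(\lambda\hat\nu(sV)\cos(\eps sw)\big).
\]
We have the expansion
\begin{equation}\label{e:expand}
\Phi_w=\Phi_0-\tfrac12\eps^2w^2s^2(\lambda m+m')+s^4\big(\tfrac1{24}\lambda\eps^4w^4m+r_w\big),
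\end{equation}
where $m'\in\cB^k$ does not depend on $w$, $r_w\in\cB^k$, and
\begin{equation}\label{e:rem}
\|m'\|\leq C\lambda^2,\quad\|r_w\|\leq C(\lambda\eps^6+\lambda^2)(1+|w|)^J,\quad\|\Phi_w-1\|\leq C\lambda(1+|w|)^J.
\end{equation}
Here $J$ depends only on $k$, and $C$ only on $k,r,\alpha$.

To check this, put $a=\lambda\hat\nu(sV)$ and $v=\cos(\eps sw)-1$. Write $e^{a+av}=e^a(1+av+a^2v^2\Theta(av))$, with $\Theta(x)=(e^x-1-x)/x^2$. Expand $v$ with a remainder of order six in the term $av$, and with a remainder of order two in the last term. Each remainder is the corresponding power of $\eps sw$ times a finite mixture of the functions $\cos(u\eps sw)$, $0\leq u\leq1$. Now (A1) and (A2) give \eqref{e:expand} and \eqref{e:rem}.

\subsection{Proof of Theorem \ref{t:main}}

It suffices to treat $p=q=2$. Higher orders follow by multiplying $F$ and $G$ by non-zero integrals supported in two new regions.

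We use the closed ideal
\[
\cA_0=\{a\in\cA^{5/2}:a(0)=a''(0)=0\}.
\]
Its elements are the functions $a(s)=\int_{(0,\infty)}(\cos sy-1)\,\sigma(dy)$ with $\int y^2\sigma(dy)=0$. We identify $a$ with $\sigma$. The norm is then equivalent to $\int(1+y)^{5/2}|\sigma|(dy)$.

Let $\beta$ be a finite positive measure on $\R$ with mean zero and a finite moment of order $5/2$. Let $S_u$ be compound Poisson with L\'evy measure $u\beta$, and let $\Psi(s)=\int(e^{isy}-1)\beta(dy)$. Define
\begin{equation}\label{e:tau}
\tau_\beta(s)=(u\partial_u)^2\,\frac{E[\cos sS_u]-1}{u}\bigg|_{u=1}=\operatorname{Re}\sum_{n\geq2}\frac{(n-1)^2}{n!}\Psi(s)^n\in\cA_0.
\end{equation}
A \emph{scheme of length} $L\geq1$ consists of a finite measure space $(A_0,\pi)$ and a measurable function $\zeta$ on $A_0\times[0,L]$ with $\int_0^L\zeta(x,y)\,dy=0$ for every $x$. Its \emph{size} $\iint(1+|\zeta|)^{5/2}\,dy\,d\pi$ must be finite. Its \emph{output} is $\tau=\int\tau_{\beta_x}\pi(dx)$, where $\beta_x$ is the image of Lebesgue measure under $\zeta(x,\cdot)$. Extending $\zeta$ by zero increases the length and leaves the output unchanged.

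The output will measure the covariance between a function of $F$ and the square of a first order integral. The next lemma says that it can be chosen almost arbitrarily, although $\pi$ is positive.

\begin{lem}\label{l:scheme}
For every $\alpha'>0$ there are $L$ and $C$ such that every $a\in\cA_0$ of norm one is within $\alpha'$ of the output of a scheme of length $L$ and size at most $C$.
\end{lem}

\begin{proof}
Let $\cC$ be the convex cone of all outputs.

\smallskip\noindent\emph{Step 1: $\overline\cC$ contains every absolutely continuous $\sigma\in\cA_0$.}
Suppose not. By the Hahn--Banach theorem in $L^1((1+y)^{5/2}dy)$, there is a Borel function with $|\varphi(y)|\leq C(1+y)^{5/2}$ such that $\int\varphi\,d\sigma<0$, while $\varphi$ has a non-negative integral against every absolutely continuous element of $\cC$.

Extend $\varphi$ to an even function with $\varphi(0)=0$. With $\mathcal N$ standard normal, put $\varphi_1(y)=E\varphi(y\mathcal N)$ and $\varphi_2(y)=E\varphi_1(y\mathcal N)$. These functions satisfy the same growth bound and are smooth away from $0$.

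Let $\beta$ have finite support and mean zero. Dilating $\tau_{u\beta}$ by one or two independent normal factors gives absolutely continuous elements of $\cC$. By \eqref{e:tau}, it follows that
\[
\omega_j(u)=u^{-1}E\varphi_j(S_u),\qquad j=1,2,
\]
is a convex function of $\log u$. It has the finite limit $\int\varphi_j\,d\beta$ as $u\to0$, so it is also non-decreasing. We apply this to two sequences of measures $\beta$. In both cases we may pass to the limit, because the fourth moments stay bounded and the limit law has no atom at $0$.

First take $j=1$ and $\beta=\frac n2(\delta_{1/\sqrt n}+\delta_{-1/\sqrt n})$, so that $S_u\to\sqrt u\,\mathcal N$ in law. We find that
\[
\vartheta(y)=\varphi_2(y)/y^2,\qquad y>0,
\]
is non-decreasing and convex in $\log y$. In particular $\vartheta(y)=O(|\log y|)$ as $y\to0$.

Next take $j=2$ and $\beta=\delta_y+n\delta_{-y/n}$, with $y>0$. Then $S_u\to y(N_u-u)$ in law, where $N_u$ is Poisson with mean $u$. Also $\omega_2(0+)\to\varphi_2(y)$, by the bound on $\vartheta$. Hence $E\varphi_2(y(N_u-u))\geq u\varphi_2(y)$ for $0<u<1$. After multiplication by $e^u$, this reads
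\[
\varphi_2(yu)+u\varphi_2(y(1-u))+\tfrac12u^2\varphi_2(y(2-u))\geq u(1+u)\varphi_2(y)+O(u^3).
\]
Subtract $u\varphi_2(y)$, divide by $u^2y^2$ and let $u\to0$. We find that $\ell=\vartheta(0+)$ is finite and that
\[
\ell+2\vartheta(2y)-3\vartheta(y)-y\vartheta'(y)\geq0.
\]
Since $\vartheta'\geq0$, we get $\vartheta(2y)-\ell\geq\frac32(\vartheta(y)-\ell)\geq0$. But $\vartheta(y)=O(\sqrt y)$ at infinity and $\sqrt2<\frac32$. Therefore $\vartheta\equiv\ell$. By injectivity of the Laplace transform, used twice, $\varphi(y)=\ell y^2$ almost everywhere. This gives $\int\varphi\,d\sigma=0$, a contradiction.

\smallskip\noindent\emph{Step 2: $\overline\cC$ contains $\pm\sigma_*$, where $\sigma_*=\delta_1-3\cdot\one_{(0,1)}(y)\,dy\in\cA_0$.}
For symmetric $\beta$ with bounded support, \eqref{e:tau} gives $2u^{-2}\tau_{u\beta}\to\Psi^2$ in norm as $u\to0$. The convergence is uniform when the mass and the support of $\beta$ are bounded. So $\overline\cC$ contains these functions $\Psi^2$ and their averages over such bounded families.

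The average over $x\in(0,1)$ of $(\cos xs+\cos((1-x)s)-2)^2$ has singular part $\delta_1$. The function $(\cos s-1+n(s^{-1}\sin s-1))^2$ has singular part $\frac12\delta_2-2(n+1)\delta_1$. Thus $\overline\cC$ has elements whose singular parts are arbitrarily close to $\delta_1$, and to $-\delta_1$. An element of $\cA_0$ with a small singular part is close to an absolutely continuous element of $\cA_0$. So Step 1 completes Step 2.

\smallskip\noindent\emph{Step 3: uniformity.}
Given $\sigma\in\cA_0$, put
\[
T(y)=\int_{(y,\infty)}u^2\sigma(du)=-\int_{(0,y]}u^2\sigma(du),\qquad\tilde\sigma=\sigma+3y^{-3}T(y)\,dy.
\]
Using the first expression for $y\geq1$ and the second for $y<1$, we get $\int(1+y)^{5/2}|\tilde\sigma|(dy)\leq C\|\sigma\|$. Fubini's theorem gives $\int_{(x,\infty)}y^{-1}\tilde\sigma(dy)=x^{-3}T(x)$. Therefore
\[
\sigma=\int\Big(\delta_y-\frac3y\one_{(0,y)}(x)\,dx\Big)\tilde\sigma(dy).
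\]
The integrand is the dilation of $\sigma_*$ by $y$. Fix two schemes whose outputs are sufficiently close to $\sigma_*$ and to $-\sigma_*$. Multiply their functions $\zeta$ by $y$, and mix over $y$ with the positive and negative parts of $\tilde\sigma$, respectively. By (A1), the resulting scheme has the required properties.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}.}
We apply Proposition \ref{p:iterate} with $k=2$ to the errors
\[
e(s,t)=a(s)\,t^2b(t),\qquad a\in\cA_0,\quad b\in\cB^2,\qquad c(e)=(\|a\|\,\|b\|)^{1/2}.
\]
They form an error system by (A1). Let $e=\varrho\,a(s)t^2b(t)$, with $\|a\|=\|b\|=1$ and $\varrho>0$. Decompose $b$ by Lemma \ref{l:mask}, with $r=1$ and accuracy $\alpha$. For each $i$, choose by Lemma \ref{l:scheme} a scheme whose output $\tau_i$ is within $\alpha'<1$ of $\varsigma_ia$. We build one block for each $i$, and drop the index for now. Constants below depend only on $\alpha$ and $\alpha'$.

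Replacing $A_0$ by two copies of half the weight, carrying $\zeta$ and $-\zeta$, makes the scheme symmetric and does not change its output. For small $\lambda$, give $A_0$ the intensity $\lambda\pi$ and enlarge it to a region $A$ of mass $L$. Let $B=[0,L]$, and set
\[
S_x=\sum_{y\in\eta\cap B}\zeta(x,y),\qquad F=\sum_{x\in\eta\cap A_0}S_x,\qquad D=N_A-N_B,\qquad G=\mathcal M(D).
\]
Here $\mathcal M$ is built on new regions, with parameters $\lambda$ and $\eps$. Both $F$ and $G$ have order two and variance at most $C\lambda$. They overlap, since $F\neq0$ and the support of $G$ contains $A\cup B$.

Put $H(s)=\int(\cos sS_x-1)\,\pi(dx)$. Expand $e^{isF}=\prod_x(1+(e^{isS_x}-1))$ and apply the Mecke formula in $A_0$. For $d\in\mathbb Z$, this gives
\[
a_d(s):=\Cov\big(e^{isF},\one_{\{D=d\}}\big)=\sum_{n\geq1}\frac{\lambda^n}{n!}E\Big[H(s)^n\big(\one_{\{D+n=d\}}-P(D=d)\big)\Big].
\]
The measure underlying $H$ has total variation at most $C$, and $E[\,\|H\|\mid N_B]\leq C(1+N_B)^{5/2}$. By (A2), $\|E[e^{i\cdot F}]-1\|\leq C\lambda$, and for every $j$,
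\begin{equation}\label{e:ad}
\sum_d(1+|d|)^j\|a_d\|\leq C_j\lambda.
\end{equation}

The key point is that $a_d\in\cA_0$. This is clear for the terms with $n\geq2$. For $n=1$, note that $E[H''(0)\mid N_B]$ is proportional to $N_B$. As in \eqref{e:balance}, we have $E[N_B\one_{\{D+1=d\}}]=L\,P(D=d)$, so the second derivative at zero vanishes.

Next we identify $\sum_dd^2a_d$. Multiplying the intensity on $B$ by $u$ amounts to the density $u^{N_B}e^{-L(u-1)}$. Hence, by \eqref{e:tau},
\[
\tau=E\big[H\,((N_B-1-L)^2-L)\big]=E\big[H\,((D+1)^2-E[D^2])\big].
\]
It follows that $\|\sum_dd^2a_d-\lambda\tau\|\leq C\lambda^2$.

Conditioning on the points in $A\cup B$, and using $\sum_da_d=0$, we get
\[
\frac{E[e^{isF+itG}]}{E[e^{isF}]\,E[e^{itG}]}-1=\frac{\sum_da_d(s)\,(\Phi_d(t)-\Phi_0(t))}{E[e^{isF}]\,E[\Phi_D(t)]}.
\]
Each factor of the denominator is $1+O(\lambda)$ in its algebra. By \eqref{e:expand} and \eqref{e:rem},
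\[
\Phi_d-\Phi_0=t^2\big(-\tfrac12\lambda\eps^2d^2m+r_d'\big),\qquad r'_d\in\cB^2,\qquad\|r_d'\|\leq C(\lambda\eps^4+\lambda^2)(1+|d|)^{J+4}.
\]
By \eqref{e:ad}, the Cauchy--Schwarz inequality and \eqref{e:log}, the pair is a block for small $\lambda$. Its defect is
\[
\Lambda_i=-\tfrac12\lambda^2\eps^2\,\tau_i(s)\,t^2m_i(t)+R_i,\qquad[R_i]\leq C\lambda(\eps^2+\sqrt\lambda).
\]

Choose $\lambda=\sqrt{2\varrho}/\eps$ and add the blocks. The total defect $\Lambda$ satisfies
\[
\Lambda+e=\varrho\,a\,t^2b'-\varrho\sum_i(\tau_i-\varsigma_ia)\,t^2m_i+\sum_iR_i.
\]
Hence
\[
[\Lambda+e]\leq\sqrt\varrho\,\Big(\sqrt\alpha+C_\alpha\sqrt{\alpha'}+C_{\alpha,\alpha'}\big(\eps+\sqrt\lambda/\eps\big)\Big).
\]
Choose $\alpha$, then $\alpha'$, then $\eps$, and finally an upper bound $c_0$ for $c(e)=\sqrt\varrho$, so that the factor multiplying $\sqrt\varrho$ is at most $1/4$. None of these choices depends on $a$ or $b$. Since $\lambda=\sqrt2\,c(e)/\eps$, both parts of \eqref{e:step} hold. Proposition \ref{p:iterate} with $\Lambda_*=0$ concludes the proof. \qed

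\subsection{Proof of Theorem \ref{t:moments}}

Suppose first that $(p,q)=(6,1)$. We use the errors
\[
e(s,t)=s^4b(s)(e^{itv}-1),\qquad b\in\cB^k,\quad v\in\mathbb Z\setminus\{0\},\qquad c(e)=\|b\|^{1/5}|v|^k.
\]
They form an error system, because $(z-1)(z'-1)=(zz'-1)-(z-1)-(z'-1)$ and $|v+v'|\leq2|vv'|$.

Let $e=\varrho s^4b(s)(z-1)$, where $z=e^{itv}$, $\|b\|=1$ and $\varrho>0$. Decompose $b$ by Lemma \ref{l:mask}, with $r=5$ and accuracy $\alpha$. We again build one block for each term $\varsigma m$. Constants depend only on $k$ and $\alpha$.

Take regions $A$ and $B$ of mass $\lambda$. Mark the points of $A$ with $2$ or $-1$, with probabilities $1/3$ and $2/3$. These marks have mean zero, and their second and third moments equal $2$. Mark the points of $B$ with symmetric signs. Writing $\zeta$ for the marks, put
\[
Y=\Big(\sum_{x\in\eta\cap A}\zeta(x)\Big)\Big(\sum_{\{y,y'\}\subset\eta\cap B}\zeta(y)\zeta(y')\Big),
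\]
where the second sum runs over unordered pairs of distinct points. This is an integral of order three. Let $E_{ij}$ denote expectation given $N_A=i$ and $N_B=j$. Then
\begin{equation}\label{e:Y}
E_{ij}Y=0,\qquad E_{ij}Y^2=2i\binom j2,\qquad E_{ij}Y^3=12i\binom j3.
\end{equation}

On a new region of mass one, let $X=I_5(1)$ and $\xi=I_2(1)$. All coefficients in the product formula for $\xi^3$ are non-negative, and that of $I_5(1)$ is positive. So $\gamma_0=E[X\xi^3]/3>0$. For $0<\kappa<1$ and $\eps=\kappa^2$, set
\[
W=X-\varsigma\kappa\,\xi Y,\qquad F=\mathcal M(W),\qquad G=v(N_B-2N_A+\lambda).
\]
The integrals $F$ and $G$ have orders $6$ and $1$, and they overlap on $A\cup B$. Their second and $k$th absolute moments are at most $C\lambda|v|^k$.

Let $h(i,j)=E_{ij}\Phi_W$. Let $h_{ij}$ be its forward difference at $(0,0)$, taken $i$ times in the first variable and $j$ times in the second. Multiplying out the exponential series gives
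\begin{equation}\label{e:series}
\frac{E[\Phi_We^{itG}]}{E[e^{itG}]}=\sum_{i,j\geq0}\frac{\lambda^{i+j}z^{j-2i}}{i!\,j!}\,h_{ij}.
\end{equation}
Now $Y=0$ unless $N_A\geq1$ and $N_B\geq2$. So the only non-zero terms with $i+j\leq3$ are those with $(i,j)=(0,0)$ or $(1,2)$, and neither depends on $z$. Subtracting the value of \eqref{e:series} at $z=1$, we obtain
\[
\frac{E[e^{isF+itG}]}{E[e^{isF}]\,E[e^{itG}]}-1=\frac1{E[\Phi_W(s)]}\sum_{i+j\geq4}\frac{\lambda^{i+j}}{i!\,j!}\,h_{ij}(s)\,(z^{j-2i}-1).
\]

By \eqref{e:Y}, $E_{ij}W^2$ is a polynomial of degree three in $(i,j)$. Up to another such polynomial,
\[
E_{ij}W^4=-144\gamma_0\varsigma\kappa^3\,i\binom j3+\kappa^4E[\xi^4]\,E_{ij}Y^4.
\]
Differences of total order at least four annihilate these polynomials. All conditional moments of $W$ and $Y$ grow at most polynomially in $(i,j)$, uniformly in $\lambda$ and $\kappa$. So, for $i+j\geq4$, \eqref{e:expand} and \eqref{e:rem} give
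\[
h_{ij}=s^4\big(-6\gamma_0\varsigma\lambda\kappa^{11}m\,\one_{\{(i,j)=(1,3)\}}+r_{ij}\big),\qquad r_{ij}\in\cB^k,\quad\|r_{ij}\|\leq C^{i+j}\lambda(\kappa^{12}+\lambda).
\]
The series $\sum(C^{i+j}/(i!\,j!))^{1/5}(2i+j)^k$ converges, and $E[\Phi_W]=1+O(\lambda)$ in $\cA^k$. By \eqref{e:log}, when $\lambda|v|^k$ is small the pair is a block with defect
\[
-\gamma_0\lambda^5\kappa^{11}\,s^4\varsigma m(s)(z-1)+R,\qquad[R]\leq C\lambda|v|^k\big((\kappa^{12}+\lambda)^{1/5}+\lambda|v|^k\big).
\]

Define $\lambda$ by $\gamma_0\lambda^5\kappa^{11}=\varrho$, so that $\lambda\leq\lambda|v|^k=(\gamma_0\kappa^{11})^{-1/5}c(e)$. Adding the blocks, we get
\[
[\Lambda+e]\leq c(e)\Big(\alpha^{1/5}+C_\alpha(\kappa+\lambda\kappa^{-11})^{1/5}+C_{\alpha,\kappa}\,c(e)\Big).
\]
Choosing $\alpha$, then $\kappa$, then $c_0$ small gives \eqref{e:step}.

Part (i) now follows from Proposition \ref{p:iterate} with $\Lambda_*=0$. For (ii), take $\Lambda_*=s^4b(s)(e^{it}-1)$, where $b\neq0$ is small, smooth, even and supported in $\{1/2\leq|s|\leq1\}$. The resulting pair is dependent. Its characteristic function factorizes near the origin, so its moments of total order at most $k$ factorize too.

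For larger $p$ and $q$, multiply $F$ and $G$ by independent factors $1-N/u$, where each $N$ counts the points in a new region of mass $u$. This preserves overlap, independence and the moment identities. As $u\to0$ the factors tend to $1$ in probability, so dependence is also preserved for small $u$. \qed

\subsection{Proof of Proposition \ref{p:bounded}}

Put $F=I_p(f)$ and $G=I_1(g)$. Independence and \eqref{e:cov} give
\[
f(x_1,\dots,x_p)\,\big(g(x_1)+\dots+g(x_p)\big)=0,\qquad f\star_1^1g=0.
\]
So, for almost every $(x_2,\dots,x_p)$, the function $f(\cdot,x_2,\dots,x_p)$ is carried by a single level set $\{g=v\}$, and it has integral zero if $v\neq0$. Only countably many level sets have positive measure. Hence $f=\sum_{\mathbf v}f_{\mathbf v}$, where $\mathbf v$ ranges over countably many multisets of $p$ levels with sum zero. Here $f_{\mathbf v}$ is the restriction of $f$ to the tuples with those levels. The integral $I_p(f_{\mathbf v})$ involves no compensation on $\{g\neq0\}$.

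Under $P_u=e^{uG}P/E[e^{uG}]$, the measure $\eta$ is Poisson with intensity $e^{ug}\mu$. By the above, each $I_p(f_{\mathbf v})$ is still the multiple integral of $f_{\mathbf v}$ under $P_u$. Its variance is unchanged, because the levels sum to zero.

If $\mathbf v\neq\mathbf0$, one of its levels is negative. As $u\to\infty$, that level set contains no point with $P_u$-probability tending to one, and in that case $I_p(f_{\mathbf v})=0$. The tails of the orthogonal series are small in $L^2(P_u)$, uniformly in $u$. Therefore $F-I_p(f_{\mathbf0})\to0$ in $P_u$-probability.

The law of $I_p(f_{\mathbf0})$ under $P_u$ does not depend on $u$. By independence, neither does that of $F$. So the two laws coincide. Thus $\|f\|=\|f_{\mathbf0}\|$, which means that $f=f_{\mathbf0}$. \qed

\subsection{Proof of Theorem \ref{t:estimates}}

Realize $(\eta,\eta^\theta)$ on $Z\times\{0,1,2\}$, giving the three labels the weights $\theta$, $1-\theta$ and $1-\theta$. The measure $\eta$ uses labels $0$ and $1$, and $\eta^\theta$ uses labels $0$ and $2$. Then $F=I_p(\bar f)$ and $G^\theta=I_q(\bar g)$ on this larger space. Moreover, $\bar f\star_r^l\bar g$ equals $\theta^lf\star_r^lg$ times an indicator function of the labels. In particular $K(\bar f,\bar g)\leq K(f,g)$.

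\smallskip\noindent\emph{Proof of (ii).}
The upper bound follows from \eqref{e:cov}. For the lower bound, fix $1\leq r\leq p\wedge q$ and $0\leq l\leq r$. Restrict the kernel $h_{r+l}$ of the pair $(\bar f,\bar g)$ to $r-l$ variables with label $0$, $p-r$ with label $1$ and $q-r$ with label $2$.

A term of \eqref{e:hm} with index $r'>r$ vanishes there, since only $p-r'$ of its variables can carry label $1$. The term with $r'=r$ is a positive multiple of $f\star_r^lg$. The remaining terms are combinations of contractions with $1\leq r'<r$, with permuted arguments. By \eqref{e:cov} and induction on $r$, we get $\|f\star_r^lg\|^2\leq C\Cov(F^2,(G^\theta)^2)$. The last assertion of (ii) follows at once.

\smallskip\noindent\emph{Proof of (iii).}
For non-negative kernels, $h_{r+l}$ dominates a positive multiple of $f\star_r^lg$ pointwise.

For odd kernels, $f\star_r^lg$ is even in exactly $r-l$ variables and odd in the others. So the terms of \eqref{e:hm} lie in different parity classes, and $\|h_r\|\geq\|\sym(f\star_r^0g)\|$. Project further onto the functions that are even in the first $r$ variables and odd in the rest. By \eqref{e:top}, this gives
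\[
\|h_r\|^2\geq c\int_{Z^r}\|\sym(f(x,\cdot)\otimes g(x,\cdot))\|^2\mu^r(dx)\geq c'\sum_{j\geq0}\|f\star_{r+j}^jg\|^2.
\]
Together with the last sum in \eqref{e:cov}, this controls every contraction.

\smallskip\noindent\emph{Proof of (i).}
Let $F=I_p(f)$ and $G=I_q(g)$, with $K(f,g)<\infty$. Put $a_x=\mathsf D_xF$ and $b_x=(\mathsf D_xG)^\theta$. We claim that, uniformly in $\theta\in[0,1]$,
\begin{equation}\label{e:ab}
E\int a_x^2b_x^2\,\mu(dx)+E\Big[\Big(\int a_xb_x\,\mu(dx)\Big)^2\Big]\leq CK(f,g).
\end{equation}
By the product formula, $a_xb_x=\sum_nI_n(k_{n,x})$ for almost every $x$. Up to label indicators and symmetrization, $k_{n,x}$ is a combination with bounded coefficients of the functions $(f\star_{r+1}^lg)(x,\cdot)$, $0\leq l\leq r$. This bounds the first term.

Similarly, $k_n=\int k_{n,x}\,\mu(dx)$ is a combination of the functions $f\star_{r+1}^{l+1}g$. To bound the second term, it suffices to check that $\int a_xb_x\,\mu(dx)=\sum_nI_n(k_n)$. Test both sides against the bounded variable $e^{-\int w}\prod(1+w)$, where the product runs over the points of the labelled Poisson measure, $-1<w\leq0$, and $w$ vanishes outside a set of finite measure. By Fubini's theorem, which Cauchy--Schwarz justifies, both sides give $\sum_n\int k_nw^{\otimes n}$. These test variables determine elements of $L^1(\Omega)$, so \eqref{e:ab} holds.

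Now fix $j\geq2$. Apply \eqref{e:covid} to $H=\prod_{i<j}\psi_i(F_i)$ and $H'=\psi_j(F_j)$, assuming $\|\psi_i\|_{(2)}\leq1$. With $a_{i,x}=\mathsf D_xF_i$ and $b_x=(\mathsf D_xF_j)^\theta$, Taylor's formula gives
\[
|\Cov(H,H')|\leq C\sum_{i<j}\sup_\theta\bigg(E\Big|\int a_{i,x}b_x\,\mu(dx)\Big|+E\int|a_{i,x}b_x|\,(|a_{i,x}|+|b_x|)\,\mu(dx)\bigg).
\]
We have $E\int a_{i,x}^2\,\mu(dx)=q_i$ and $E\int b_x^2\,\mu(dx)=q_j$. By Cauchy--Schwarz and \eqref{e:ab}, the right-hand side is at most $C\sum_{i<j}K(f_i,f_j)^{1/2}$. Telescoping over $j$, as in \cite{NNP}, proves \eqref{e:main}. \qed

\subsection{Proof of Theorem \ref{t:seq}}

Conditions (1) and (2) are equivalent by \eqref{e:twosided}. Assume (2). Estimate \eqref{e:main}, applied on $Z\times\{0,1,2\}$, gives (3). Applied on $Z$, it gives the asymptotic independence of $F_{1,n},\dots,F_{d,n}$. Taking sines and cosines as test functions gives the joint convergence.

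If the fourth powers are uniformly integrable, so are the products $F_{i,n}^2(F_{j,n}^\theta)^2$. Then (3) implies (1) by truncation. For $\theta=1$, the same argument applies with Theorem \ref{t:estimates}(iii). \qed

\end{document}
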